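# A short proof of the essential spectrum theorem for ruled strips with diverging twisting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krejčiřík and Tiedra de Aldecoa showed that a ruled strip whose twisting velocity diverges at infinity has Dirichlet essential spectrum $[\lambda_1,\infty)$, where $\lambda_1$ is the first Dirichlet eigenvalue of an annulus or a disc. We give a short proof under the same hypotheses. It uses no transverse eigenfunctions and treats the annulus and the disc together. We also correct their accompanying statement on the discrete spectrum and prove their conjecture on its absence.

## 1. Setting and results

Let $\theta:\mathbb R\to\mathbb R$ be locally Lipschitz and let $I=(a_1,a_2)$ be a bounded interval. Consider the strip
$$\{(s,\;t\cos\theta(s),\;t\sin\theta(s)):\ s\in\mathbb R,\ t\in I\}.$$
Put $b(s)=|\theta'(s)|$ and $f(s,t)=\sqrt{1+b(s)^2t^2}$. The Dirichlet Laplacian of the strip is the self-adjoint operator $H$ in $\mathcal H=L^2(\mathbb R\times I,f\,ds\,dt)$ associated with the closure of the form
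$$h[\Psi]=\iint\big(f^{-1}|\Psi_s|^2+f|\Psi_t|^2\big)\,ds\,dt,\qquad \Psi\in C_c^\infty(\mathbb R\times I).$$
The twisting *diverges* if, up to a null set,
$$b(s)\to\infty\quad\text{as }|s|\to\infty. \tag{D}$$

Let $r_1=\inf_I|t|$ and $r_2=\sup_I|t|$. Let $\lambda_1$ be the lowest Dirichlet eigenvalue of the planar annulus $\{r_1<|z|<r_2\}$, or of the disc of radius $r_2$ if $r_1=0$.

**Theorem A** ([1, Theorem 1]). *If* (D) *holds, then $\sigma_{\rm ess}(H)=[\lambda_1,\infty)$.*

### Previous work

The only proof of Theorem A that I know of is the original one. The later papers [4, 5] locate the essential spectrum for twisting that vanishes at infinity or is eventually constant. All comments on [1] refer to its arXiv version of 1 February 2018.

For the lower bound, [1] reduces to the transverse problem, following [2]. It then extracts weak limits of two differently normalised families of transverse ground states, in two Sobolev spaces. It shows that one limit vanishes and the other does not, and identifies the latter as an eigenfunction of a possibly singular limit operator.

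For the reverse inclusion, [1] applies the Weyl criterion for forms [3, Theorem 5] to functions built from the ground states $\psi_1^m$ of a family of Bessel operators. This requires the continuity and range of the eigenvalue as a function of $m$, pointwise bounds on $\psi_1^m$, and estimates of five error integrals. One of the bounds used, $\sup|\psi_1^m(t)/t|<\infty$, fails when $r_1=0$ and $0<m<1$, since $\psi_1^m$ then behaves like $|t|^m$. That range therefore needs a further argument.

### What is new

1. The weak-limit argument is replaced by one integration by parts. This gives the explicit bound
$$H\ \ge\ \frac{\lambda_1|\theta'|}{|\theta'|+2\sqrt{\lambda_1}}$$
for every $\theta$.

2. The reverse inclusion is proved by translating one compactly supported function to infinity. Its support avoids the axis $t=0$, so the coefficients converge uniformly there. We choose it to be a longitudinal derivative, which removes the need for any estimate near the axis.

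The only outside tools are the Rayleigh principle, Rellich's theorem on a rectangle, the classical Weyl criterion and the spectral theorem.

The second result of [1], its Theorem 2, asserts that (D) and $a_1a_2\le0$ imply the existence of an eigenvalue below $\lambda_1$. This is not true in that generality. Section 3, which is not needed for Theorem A, proves the following replacement.

**Theorem B.** *Assume* (D).

1. *If $a_1a_2\ge0$, then $\sigma(H)=[\lambda_1,\infty)$.*
2. *If $a_1=-a_2$, then $H$ has a discrete eigenvalue in $(0,\lambda_1)$.*
3. *If $a_1a_2<0$ and $a_1\ne-a_2$, there is $B=B(a_1,a_2)$ such that $\sigma(H)=[\lambda_1,\infty)$ whenever $|\theta'|\ge B$ almost everywhere.*

So the conclusion of [1, Theorem 2] holds for every diverging twist exactly when $I$ is symmetric. Part 2 is proved by the argument of [1]. Parts 1 and 3 appear to be new. Part 1 proves the conjecture of [1] that the discrete spectrum is empty for large $a_1a_2$. It also answers negatively the question raised there of whether discrete eigenvalues can occur when $a_1a_2>0$.

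## 2. Proof of Theorem A

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $\mathcal H$, and $\|\cdot\|_2$ for unweighted $L^2$ norms. The form norm is given by $\|\Psi\|_h^2=h[\Psi]+\|\Psi\|^2$.

On bounded sets, $f$ lies between positive constants. Hence the form domain $D(h)$ contains every Lipschitz function of bounded support that vanishes at $t=a_1$ and $t=a_2$.

Replacing $t$ by $-t$ if necessary, we assume $r_2=a_2$, so that $r_1=\max\{a_1,0\}$. The Rayleigh principle in polar coordinates reads
$$\lambda_1=\inf_{0\ne\psi\in C_c^\infty(r_1,r_2)}\frac{\int t|\psi'|^2\,dt}{\int t|\psi|^2\,dt}. \tag{1}$$
This includes the disc, since a point has zero capacity in the plane.

### 2.1. There is no essential spectrum below $\lambda_1$

Let $\psi$ be Lipschitz on $\mathbb R$ and zero outside $I$, and put $P=\int|t||\psi'|^2\,dt$. Rayleigh's inequality for the radial function $\psi(|z|)$, added to that for $\psi(-|z|)$ if $a_1<0$, gives
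$$\int|t||\psi|^2\,dt\le P/\lambda_1 .$$
Integration by parts and the Cauchy–Schwarz inequality then give
$$\int|\psi|^2\,dt=-2\operatorname{Re}\int t\,\overline\psi\,\psi'\,dt\le 2P/\sqrt{\lambda_1}.$$
Since $b|t|\le f\le1+b|t|$, we have
$$\int f|\psi'|^2\,dt\ge bP,\qquad \int f|\psi|^2\,dt\le\frac{b+2\sqrt{\lambda_1}}{\lambda_1}\,P.$$
Therefore
$$\int_I f|\psi'|^2\,dt\ \ge\ \mu\int_I f|\psi|^2\,dt,\qquad \mu:=\frac{\lambda_1b}{b+2\sqrt{\lambda_1}}. \tag{2}$$
Integrating in $s$ gives $h[\Psi]\ge(\Psi,\mu\Psi)$ on $C_c^\infty(\mathbb R\times I)$, and by density on $D(h)$.

Let $\lambda\in\sigma_{\rm ess}(H)$. Weyl's criterion gives unit vectors $\Psi_n\rightharpoonup0$ with $h[\Psi_n]\to\lambda$. By Rellich's theorem, $\Psi_n\to0$ in $L^2((-N,N)\times I)$ for each $N$. Hence $\lambda\ge\operatorname{ess\,inf}_{|s|>N}\mu(s)$. Letting $N\to\infty$ and using (D), we get $\lambda\ge\lambda_1$.

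### 2.2. Every $\lambda>\lambda_1$ is in the spectrum

Suppose that $\lambda>\lambda_1$ and $\lambda\notin\sigma(H)$. Put $q(\Phi,\Psi)=h(\Phi,\Psi)-\lambda(\Phi,\Psi)$.

The operator $T=(H+1)(H-\lambda)^{-1}$ is a bounded function of $H$. Let $C$ be its norm. For $\Psi\in D(h)$, the spectral theorem gives $\|T\Psi\|_h\le C\|\Psi\|_h$ and $q(T\Psi,\Psi)=\|\Psi\|_h^2$. By density,
$$\|\Psi\|_h\le C\sup\big\{|q(\Phi,\Psi)|:\ \Phi\in C_c^\infty(\mathbb R\times I),\ \|\Phi\|_h\le1\big\}. \tag{3}$$
This is the estimate underlying the Weyl criterion for forms [3]. We show that it fails.

**Coordinates.** Choose $s_0$ with $b\ge1$ almost everywhere on $(s_0,\infty)$. On the region $(s_0,\infty)\times(r_1,r_2)$ use the locally bi-Lipschitz coordinates
$$x=\log t\in J:=(\log r_1,\log r_2),\qquad y=\int_{s_0}^s b\in(0,\infty),$$
where $\log0=-\infty$. (The variable $y$ also appears in [1].) The contribution of this region to $q(\Phi,\Psi)$ is
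$$\iint\Big(\kappa\,\overline{\Phi_x}\Psi_x+\kappa^{-1}\overline{\Phi_y}\Psi_y-\lambda\kappa e^{2x}\,\overline\Phi\Psi\Big)\,dx\,dy,
\qquad \kappa:=\frac f{bt}=\sqrt{1+b^{-2}e^{-2x}}. \tag{4}$$
Its contribution to $\|\Psi\|_h^2$ is the same expression with $\Phi=\Psi$ and with $-\lambda$ replaced by $1$. By (D), $\kappa\to1$ as $y\to\infty$, uniformly for bounded $x$.

**The test function.** Let
$$A=-\frac{d^2}{dx^2}-\lambda e^{2x}$$
in $L^2(J)$, with domain $H^2(J)\cap H^1_0(J)$. Its potential is bounded, so $A$ is self-adjoint. In the variable $x$, the quotient in (1) is $\int|\psi_x|^2dx\big/\int e^{2x}|\psi|^2dx$. Thus $\lambda>\lambda_1$ means that
$$-E:=\inf\sigma(A)<0 .$$

Fix $\delta>0$. There are $v\in D(A)$ of bounded support and $w\in C_c^\infty(\mathbb R)$ such that
$$\|v\|_2=\|w\|_2=1,\qquad \|Av+Ev\|_2<\delta,\qquad \|w''+Ew\|_2<\delta .$$
For $v$, apply Weyl's criterion at $-E\in\sigma(A)$ and cut off, using that smooth cut-offs converge in $H^2$. For $w$, take $e^{i\sqrt E\,y}$ times a sufficiently dilated, normalised bump function.

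It follows that the function
$$R(x,y):=(Av)\,w-v\,w''=(Av+Ev)\,w-v\,(w''+Ew)$$
satisfies $\|R\|_2\le2\delta$.

For large $n$, put $w_n(y)=w(y-n)$ and
$$\Psi_n=v(x)\,w_n'(y),$$
extended by zero to $\mathbb R\times I$. This function is Lipschitz in $(s,t)$, has bounded support and vanishes at $t=a_1,a_2$. So $\Psi_n\in D(h)$.

Let $K_n=\operatorname{supp}v\times\operatorname{supp}w_n$. These sets are translates in $y$ of one compact set, so $1\le\kappa\le1+\varepsilon_n$ on $K_n$ with $\varepsilon_n\to0$. Consequently $\|\Psi_n\|_h$ is bounded. Keeping only the $y$-derivative in this norm, we also get
$$\liminf_{n\to\infty}\|\Psi_n\|_h\ \ge\ \|w''\|_2\ \ge\ E-\delta . \tag{5}$$

**The estimate.** Let $\Phi$ be as in (3). On $K_n$ we have $|\kappa^{\pm1}-1|\le\varepsilon_n\kappa^{\pm1}$. By Cauchy–Schwarz, replacing $\kappa$ by $1$ in (4) therefore changes $q(\Phi,\Psi_n)$ by at most $(1+\lambda)\varepsilon_n\|\Psi_n\|_h$.

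After this replacement, we integrate by parts in $x$ and then in $y$. Expression (4) becomes
$$\iint\Big(\overline\Phi\,(Av)\,w_n'+\overline{\Phi_y}\,v\,w_n''\Big)\,dx\,dy=-\iint_{K_n}\overline{\Phi_y}\;R(x,y-n)\,dx\,dy .$$
There are no boundary terms, because $\Phi$ vanishes at the finite endpoints of $J$ and $v,w_n$ have bounded support.

Since $\iint_{K_n}|\Phi_y|^2\,dx\,dy\le(1+\varepsilon_n)\|\Phi\|_h^2$, we obtain
$$|q(\Phi,\Psi_n)|\le2\delta+o(1)\qquad(n\to\infty),$$
uniformly in $\Phi$. Together with (3) and (5), this gives $E-\delta\le2C\delta$. But $E>0$ and $C$ do not depend on $\delta$, so this is false for small $\delta$.

Hence $(\lambda_1,\infty)\subset\sigma(H)$. Every point of $[\lambda_1,\infty)$ is then an accumulation point of $\sigma(H)$, and so lies in $\sigma_{\rm ess}(H)$. Together with Section 2.1, this proves Theorem A. ∎

## 3. The discrete spectrum: proof of Theorem B

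We keep the normalisation $r_2=a_2$. In one-dimensional integrals $s$ is fixed, so $b$ is a constant.

### Part 1

For a smooth positive weight $p$ on $(r_1,r_2)$ and $\psi\in C_c^\infty(r_1,r_2)$, the classical Liouville substitution $u=\sqrt p\,\psi$ gives
$$\int p|\psi'|^2\,dt=\int\big(|u'|^2+V_p|u|^2\big)\,dt,\qquad V_p=\frac{(\sqrt p)''}{\sqrt p}.$$
For $p=t$ we have $V_p=-1/(4t^2)$, so (1) says that
$$\int\Big(|u'|^2-\frac{|u|^2}{4t^2}\Big)\,dt\ge\lambda_1\int|u|^2\,dt\qquad\text{for all }u\in C_c^\infty(r_1,r_2).$$
For $p=f$ the potential, which also appears in [1], satisfies
$$V_f+\frac1{4t^2}=\frac{b^2(2-b^2t^2)}{4f^4}+\frac1{4t^2}=\frac{1+4b^2t^2}{4t^2f^4}\ge\frac1{4t^2f^2}.$$
Combining the two gives
$$Q_+[\psi]:=\int_{r_1}^{r_2}f\big(|\psi'|^2-\lambda_1|\psi|^2\big)\,dt\ \ge\ \int_{r_1}^{r_2}\frac{|\psi|^2}{4t^2f}\,dt . \tag{6}$$
By density and Fatou's lemma, (6) holds for all $\psi\in H_0^1(r_1,r_2)$.

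If $a_1a_2\ge0$, then $I=(r_1,r_2)$. Integrating (6) in $s$ gives $H\ge\lambda_1$, and Theorem A completes the proof.

### Part 2

From now on $r_1=0$. Let $j(t)=J_0(\sqrt{\lambda_1}\,t)$ be the profile of the ground state of the disc. It is smooth and even, with $j(0)=1$ and $j(\pm r_2)=0$. The function $jj'/t$ is bounded and negative on $(-r_2,r_2)$. Bessel's equation $j''+j'/t+\lambda_1j=0$ gives
$$-(fj')'-\lambda_1fj=\frac{j'}{tf}. \tag{7}$$

Let $a_1=-a_2$. Take a real $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$. Then $\Psi_n=\chi(s/n)j(t)$ lies in $D(h)$. By (7) and $f\ge1$, for $n\ge1$,
$$h[\Psi_n]-\lambda_1\|\Psi_n\|^2\le\frac{\|\chi'\|_2^2}{n}\int_Ij^2\,dt+\int_{-1}^1\!\int_I\frac{jj'}{tf}\,dt\,ds .$$
The right side is negative for large $n$. By Theorem A, $\inf\sigma(H)$ is therefore a discrete eigenvalue below $\lambda_1$. It is positive, because $h[\Psi]=0$ and the Dirichlet condition force $\Psi=0$.

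*Remark.* For non-symmetric $I$, [1] uses the profile equal to $j$ on the longer side of the axis and to zero on the other. This profile jumps at $t=0$, or violates the Dirichlet condition there when $a_1a_2=0$. The resulting trial function is not in $D(h)$.

### Part 3

Here $-a_2<a_1<0$. Let $\psi\in C_c^\infty(I)$ and $c=\psi(0)$.

On $(0,a_2)$ write $\psi=cj+\psi_0$, where $\psi_0\in H_0^1(0,a_2)$. Expand $Q_+[\psi]$, apply (7) and $j'(0)=0$ to the terms containing $j$, and apply (6) to $\psi_0$. Completing the square then gives
$$Q_+[\psi]\ge\int_0^{a_2}\Big(|c|^2\frac{jj'}t+2\operatorname{Re}\frac{\bar c\,j'\psi_0}{t}+\frac{|\psi_0|^2}{4t^2}\Big)\frac{dt}f\ \ge\ -M|c|^2,$$
where $M=\int_0^{a_2}\big(|jj'|/t+4j'^2\big)\,dt$ does not depend on $b$.

Next, reflect $\psi|_{(a_1,0)}$ evenly and apply (2) on the interval $(a_1,-a_1)$. The disc eigenvalue for this interval is $\lambda_1a_2^2/a_1^2>\lambda_1$. Hence there is $\gamma=\gamma(a_1,a_2)>0$ such that, for all large $b$,
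$$\int_{a_1}^0f\big(|\psi'|^2-\lambda_1|\psi|^2\big)\,dt\ \ge\ \gamma\int_{a_1}^0f|\psi'|^2\,dt\ \ge\ \gamma|c|^2\Big(\int_{a_1}^0\frac{dt}f\Big)^{-1}.$$
The last step is Cauchy–Schwarz applied to $c=\int_{a_1}^0\psi'\,dt$.

Since $\int_{a_1}^0dt/f\to0$ as $b\to\infty$, the right side is at least $M|c|^2$ once $b\ge B(a_1,a_2)$. Adding the two estimates and integrating in $s$ gives $H\ge\lambda_1$ whenever $|\theta'|\ge B$ almost everywhere. Theorem A completes the proof. ∎
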